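\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\begin{document}

\begin{center}
{\LARGE\bfseries A short proof of existence, uniqueness and ergodicity
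for the centered Fleming-Viot process\par}
\bigskip
\textsc{Claude. Autonomous unpublished manuscript}

\rule{10cm}{.5pt}
\end{center}

\textbf{Abstract.} The centered Fleming-Viot process is the Fleming-Viot process
with Brownian mutation on $\R^d$, seen from its mean. Champagnat and Hass proved
that it solves a martingale problem, that the solution is unique when the initial
measure has moments of all orders, and that it approaches equilibrium exponentially
fast in total variation. We give a short proof of all three statements. Existence
follows from It\^o's formula for the characteristic function. Uniqueness and
ergodicity follow from a single inequality, obtained by testing against products of
characteristic functions whose frequencies add up to zero. On these products, all
the terms caused by centering cancel. The proof gives uniqueness for every initial
condition in the state space, and the convergence bound $3e^{-2\gamma t}$, where
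$\gamma$ is the resampling rate. This exponent is optimal.

\begin{center}\rule{10cm}{.5pt}\end{center}

\section{Introduction}

The process of \textsc{Fleming} and \textsc{Viot} \cite{FV} describes the
distribution of genetic types in a large population subject to mutation and
resampling. It is specified by a martingale problem. In the neutral case this
problem has only one solution because its moment equations are triangular: the law
of a sample of $n$ individuals is driven by that of a sample of $n-1$. This fact is
usually expressed through a dual process \cite{DH,EK93}, whose genealogical
counterpart is \textsc{Kingman}'s coalescent \cite{K82}.

When the mutation process is ergodic, convergence to equilibrium has been obtained
by duality, by coupling \cite{EK93,EK98} and, for parent-independent mutation, from
an explicit transition function \cite{EG}. With Brownian mutation there is no
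equilibrium, as the population stays together while wandering through space
\cite{DH}. Its shape does stabilise. This was found for finite populations by
\textsc{Moran} \cite{Mo} and \textsc{Kingman} \cite{K76}, and weak ergodicity after
centering at the mean was established by \textsc{Shiga} \cite{Sh} and by
\textsc{Ethier} and \textsc{Kurtz} \cite[Section 9.1]{EK93}.

\textsc{Champagnat} and \textsc{Hass} \cite{CH}, who needed the centered process for
a limit theorem in adaptive dynamics \cite{CH2}, identified its martingale problem
and proved existence, uniqueness and exponential ergodicity in total variation
(Theorems 2.4, 3.1 and 4.1 of \cite{CH}). Their existence proof expands the process
along a time grid and uses regular conditional probabilities to handle random test
functions. Their uniqueness proof uses a dual process which creates particles and
takes unbounded functions as values, and it requires initial moments of all orders.
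Their ergodicity proof couples two centered Moran models and passes to the large
population limit.

We prove the three results without these constructions. Let $Y$ be the Fleming-Viot
process, $R$ its mean and $Z$ the centered process. Their characteristic functions
satisfy $\widehat Z_t(k)=e^{-\ii k\cdot R_t}\widehat Y_t(k)$, so the martingale
problem for $Z$ comes from the product rule for two semimartingales. Conversely, we
test an arbitrary solution against
\[
\widehat\mu(k_1)\cdots\widehat\mu(k_n),\qquad k_1+\dots+k_n=0 .
\]
These functions of $\mu$ are bounded and translation invariant. The unbounded terms
of the generator cancel on them, leaving the classical triangular equations. An
induction on $n$ then shows that any two solutions $X$ and $X'$ satisfy
\begin{equation}\label{eq:intro}
\|\mathrm{Law}(X_{s+t})-\mathrm{Law}(X'_{s+t})\|_{TV}
\le 3e^{-2\gamma t}\,\|\mathrm{Law}(X_s)-\mathrm{Law}(X'_s)\|_{TV}.
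\end{equation}
This estimate, stated for signed measures in Proposition~\ref{prop:contraction},
yields uniqueness, the Markov property and ergodicity together. It needs no moment
beyond the second, which is part of the definition of the state space.

Several ingredients are borrowed. The triangular equations are those of
\cite{FV,DH}. The use of relative positions and their characteristic functions goes
back to \cite{Mo,K76}, and frequencies of sum zero also appear in recent work on
finite particle systems \cite[Appendix A.4]{LL}. Describing a state, up to a
symmetry, by invariant functions of a sample is the method used for tree-valued
processes in \cite{GPW}. The comparison function in our induction is
\textsc{Kingman}'s bound for the height of the coalescent \cite{K82}. What is added
here is that every solution of the martingale problem of \cite{CH} obeys the
triangular equations, and that these equations alone imply \eqref{eq:intro}. Apart
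from textbook analysis and probability, the proofs of the three main theorems take
for granted only the existence of the original Fleming-Viot process.

Sections~\ref{sec:ex}, \ref{sec:un} and~\ref{sec:erg} deal in turn with existence,
uniqueness and ergodicity. Section~\ref{sec:erg} also recovers the description of the
invariant measure given in \cite{CH}. The existence theorem is proved in
Section~\ref{sec:pfex}, and the tools of Section~\ref{sec:un} in
Section~\ref{sec:pfun}. Two standard approximation lemmas are proved in the appendix.

\section{Existence for the centered Fleming-Viot process}\label{sec:ex}

We state the martingale problem and the existence theorem, and then reduce the
problem to linear test functions.

\subsection{The martingale problem and main result}

Fix $d\ge1$ and $\gamma>0$. Let $\MM_1$ be the set of probability measures on
$\R^d$, with the weak topology. We write $\pair g\nu=\int g\,\dd\nu$, we use $x$ for
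the identity map of $\R^d$, and we set
\[
m_2(\nu)=\pair{|x|^2}{\nu},\qquad
\Cov_\nu(g,h)=\pair{gh}{\nu}-\pair g\nu\pair h\nu .
\]
The state space is
\[
\MM=\{\mu\in\MM_1:\ m_2(\mu)<\infty,\ \pair x\mu=0\},
\]
again with the weak topology. If $m_2(\nu)<\infty$, then $c(\nu)\in\MM$ denotes the
image of $\nu$ under translation by $-\pair x\nu$. The space $C_b^r$ consists of the
real functions whose derivatives of order at most $r$ are bounded and continuous.
Square brackets denote quadratic variation and covariation. Covariances, brackets and
dot products are extended to complex arguments bilinearly, without conjugation.

The \emph{original Fleming-Viot process} started from $\nu\in\MM_1$ is a continuous
$\MM_1$-valued process $Y$ with $Y_0=\nu$ and the following property. For
$g,h\in C_b^2(\R^d)$,
\[
M_t(g)=\pair g{Y_t}-\pair g{Y_0}-\frac12\int_0^t\pair{\Delta g}{Y_s}\,\dd s
\]
is a square integrable martingale, and
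\begin{equation}\label{eq:FV}
[M(g),M(h)]_t=2\gamma\int_0^t\Cov_{Y_s}(g,h)\,\dd s .
\end{equation}
Such a process exists for every $\nu$ \cite{FV,DH,EK93}.

For $\mu\in\MM$, let $S_\mu=\pair{xx^{\mathsf T}}\mu$ be its covariance matrix. For
$g,h\in C_b^2(\R^d)$, put
\begin{align}
Ag(\mu)&=\tfrac12\pair{\Delta g}\mu+\gamma\tr\big(S_\mu\pair{\Hess g}\mu\big)
          -2\gamma\pair{x\cdot\nabla g}\mu,\label{eq:A}\\
\Gamma(g,h)(\mu)&=\Cov_\mu\big(g-\pair{\nabla g}\mu\cdot x,\ 
          h-\pair{\nabla h}\mu\cdot x\big).\label{eq:Gamma}
\end{align}
With a constant $C$ depending only on $d$, $\gamma$ and a bound for the $C_b^2$ norm
of $g$, we have
\begin{equation}\label{eq:dom}
|Ag(\mu)|+\Gamma(g,g)(\mu)\le C\,(1+m_2(\mu)).
\end{equation}
Let $\widetilde\Omega$ be the set of continuous paths $[0,\infty)\to\MM$ along which
$m_2$ is locally bounded. Let $X$ be its coordinate process and $(\FF_t)$ the
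filtration of $X$.

\begin{Def}\label{def:MP}
A law on $\widetilde\Omega$ solves the \emph{centered martingale problem} started from
$\mu\in\MM$ if $X_0=\mu$ a.s.\ and, for all $F\in C^2(\R)$ and $g\in C_b^2(\R^d)$,
\begin{equation}\label{eq:MP}
F(\pair g{X_t})-F(\pair g{X_0})
-\int_0^t\Big(F'(\pair g{X_s})\,Ag(X_s)
+\gamma F''(\pair g{X_s})\,\Gamma(g,g)(X_s)\Big)\dd s
\end{equation}
is a continuous square integrable martingale with quadratic variation
\[
2\gamma\int_0^tF'(\pair g{X_s})^2\,\Gamma(g,g)(X_s)\,\dd s .
\]
\end{Def}

Expanding the covariance in \eqref{eq:Gamma} shows that this is
\cite[Definition 2.1]{CH}.

\begin{Thm}\label{thm:ex}
Let $Y$ be the original Fleming-Viot process started from $\nu$, where
$m_2(\nu)<\infty$. Then $Z_t=c(Y_t)$ defines a process with paths a.s.\ in
$\widetilde\Omega$, and its law solves the centered martingale problem started from
$c(\nu)$. In particular, a solution exists for every initial condition in $\MM$.
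\end{Thm}

The proof is in Section~\ref{sec:pfex}.

\subsection{Linear and exponential test functions}

The martingale condition of Definition~\ref{def:MP} is equivalent to the following.
\begin{itemize}
\item[\textbf{(L)}] For every $g\in C_b^2(\R^d)$, the process
$N_t(g)=\pair g{X_t}-\pair g{X_0}-\int_0^tAg(X_s)\,\dd s$ is a square integrable
martingale, with $[N(g)]_t=2\gamma\int_0^t\Gamma(g,g)(X_s)\,\dd s$.
\end{itemize}
Indeed, (L) is the case $F(u)=u$. Conversely, under (L), It\^o's formula identifies
\eqref{eq:MP} with $\int_0^tF'(\pair g{X_s})\,\dd N_s(g)$, whose integrand is bounded
because $g$ is. By polarisation, (L) also gives, for real or complex $g$ and $h$,
\begin{equation}\label{eq:bracket}
[N(g),N(h)]_t=2\gamma\int_0^t\Gamma(g,h)(X_s)\,\dd s .
\end{equation}

For $k\in\R^d$ and $\mu\in\MM$, set $e_k(x)=e^{\ii k\cdot x}$,
$\widehat\mu(k)=\pair{e_k}\mu$ and $v_\mu(k)=\pair{x\,e_k}\mu\in\mathbb C^d$. A
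\emph{trigonometric polynomial} is a finite linear combination of functions $e_k$.
Since $\nabla e_k=\ii k\,e_k$ and $\mu$ is centered, \eqref{eq:A} and
\eqref{eq:Gamma} become
\begin{align}
Ae_k(\mu)&=-\tfrac12|k|^2\,\widehat\mu(k)-\gamma\,(k\cdot S_\mu k)\,\widehat\mu(k)
           -2\gamma\ii\,k\cdot v_\mu(k),\label{eq:Ae}\\
\Gamma(e_k,e_{k'})(\mu)&=\widehat\mu(k+k')-\widehat\mu(k)\widehat\mu(k')
           -(k\cdot S_\mu k')\,\widehat\mu(k)\widehat\mu(k')\notag\\
&\qquad-\ii\,\widehat\mu(k)\,k\cdot v_\mu(k')
       -\ii\,\widehat\mu(k')\,k'\cdot v_\mu(k).\label{eq:Ge}
\end{align}

\section{Uniqueness for the centered Fleming-Viot process}\label{sec:un}

We state the uniqueness theorem, introduce the moment equations, and deduce the
theorem from three facts about them.

\subsection{Main result}

\begin{Thm}\label{thm:un}
For every $\mu\in\MM$, the centered martingale problem started from $\mu$ has exactly
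one solution $\P_\mu$. Under $\P_\mu$, the process $X$ is Markov with transition
kernels $p_t(\mu,\cdot)=\P_\mu(X_t\in\cdot)$.
\end{Thm}

\subsection{The moment equations}

Call $\kk=(k_1,\dots,k_n)\in(\R^d)^n$ \emph{balanced} if $k_1+\dots+k_n=0$. For
$j<\ell$, let $\kk^{j\ell}\in(\R^d)^{n-1}$ be obtained by replacing $k_j$ with
$k_j+k_\ell$ and deleting $k_\ell$. It is balanced whenever $\kk$ is. Set
$\lambda_n=\gamma n(n-1)$ and $|\kk|^2=\sum_j|k_j|^2$, and define bounded continuous
functions on $\MM$ by
\[
\Pi_\kk(\mu)=\prod_{j=1}^n\widehat\mu(k_j),\qquad
Q_\kk=-\big(\lambda_n+\tfrac12|\kk|^2\big)\Pi_\kk
      +2\gamma\sum_{j<\ell}\Pi_{\kk^{j\ell}} .
\]
For a finite signed Borel measure $\sigma$ on $\MM$, write
$\sigma(\Psi)=\int\Psi\,\dd\sigma$ and $\|\sigma\|_{TV}=\frac12|\sigma|(\MM)$.

\begin{Def}
A family $(\sigma_t)_{t\ge0}$ of finite signed measures on $\MM$ solves the
\emph{moment equations} if, for every $n\ge1$ and every balanced $\kk\in(\R^d)^n$, the
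map $t\mapsto\sigma_t(\Pi_\kk)$ is continuous and
\begin{equation}\label{eq:mom}
\sigma_t(\Pi_\kk)=\sigma_0(\Pi_\kk)+\int_0^t\sigma_s(Q_\kk)\,\dd s .
\end{equation}
\end{Def}

These equations are linear in $\sigma$. By variation of constants they imply
\begin{equation}\label{eq:voc}
\sigma_t(\Pi_\kk)=e^{-(\lambda_n+|\kk|^2/2)t}\sigma_0(\Pi_\kk)
+2\gamma\sum_{j<\ell}\int_0^te^{-(\lambda_n+|\kk|^2/2)(t-s)}
\sigma_s(\Pi_{\kk^{j\ell}})\,\dd s .
\end{equation}
The next three results are proved in Section~\ref{sec:pfun}.

\begin{Prop}\label{prop:cancel}
Let $\P$ be any solution of the centered martingale problem, let $s\ge0$, and let $G$
be a bounded real $\FF_s$-measurable variable. Then
$\sigma_t=\E\big(G\,\mathbf 1_{\{X_{s+t}\in\,\cdot\,\}}\big)$ solves the moment
equations.
\end{Prop}

Let $\TT_n$ be the set of functions $f:(\R^d)^n\to[-1,1]$ which are finite linear
combinations of the functions $e_\kk(x_1,\dots,x_n)=\prod_je_{k_j}(x_j)$ with $\kk$
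balanced. Write $P_f(\mu)=\pair f{\mu^{\otimes n}}$, so that $P_{e_\kk}=\Pi_\kk$.

\begin{Lem}\label{lem:sample}
For every continuous $\Psi:\MM\to[-1,1]$ there are functions $f_{n,m}\in\TT_n$ such
that
\[
\Psi(\mu)=\lim_{n\to\infty}\lim_{m\to\infty}P_{f_{n,m}}(\mu)
\qquad\text{for all }\mu\in\MM .
\]
\end{Lem}

\begin{Prop}\label{prop:contraction}
If $(\sigma_t)$ solves the moment equations and $\sigma_0(\MM)=0$, then
\[
\|\sigma_t\|_{TV}\le3e^{-2\gamma t}\,\|\sigma_0\|_{TV},\qquad t\ge0 .
\]
In particular, two solutions of the moment equations which agree at time $0$ agree at
all times.
\end{Prop}

\begin{Rem}
In \cite[Remark 6.5]{CH} it is explained why the dual process of that paper requires
moments of all orders. That process jumps separately by each of the operators
$K_{i,j}$ defined there. On translation invariant functions the sum of these
operators vanishes, although the individual terms need not, which is why the
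obstruction does not arise here.
\end{Rem}

\subsection{Proof of Theorem \ref{thm:un}}

\textbf{Step 1. Uniqueness.} A solution exists by Theorem~\ref{thm:ex}. Let $\P$ and
$\P'$ be two solutions started from $\mu$. Suppose that $(X_{t_0},\dots,X_{t_r})$ has
the same law under both, where $0=t_0<\dots<t_r$. This is true for $r=0$. If $G$ is a
bounded measurable function of that vector, the families
\[
\E\big(G\,\mathbf 1_{\{X_{t_r+t}\in\,\cdot\,\}}\big)\quad\text{and}\quad
\E'\big(G\,\mathbf 1_{\{X_{t_r+t}\in\,\cdot\,\}}\big)
\]
solve the moment equations by Proposition~\ref{prop:cancel} and agree at $t=0$. By
Proposition~\ref{prop:contraction} they agree for all $t$. Induction on $r$ shows that
$\P$ and $\P'$ have the same finite-dimensional laws, so $\P=\P'$.

\medskip\noindent
\textbf{Step 2. Markov property.} The family $(p_t(\mu,\cdot))_{t\ge0}$ solves the
moment equations. By \eqref{eq:voc} and induction on $n$, the map
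$(t,\mu)\mapsto p_t(\mu,\Pi_\kk)$ is continuous for balanced $\kk$. By
Lemma~\ref{lem:sample}, $\mu\mapsto p_t(\mu,\Psi)$ is then Borel for bounded continuous
$\Psi$, hence for bounded Borel $\Psi$ by the monotone class theorem. Thus $p_t$ is a
kernel. For bounded $\FF_s$-measurable $G$, Fubini's theorem shows that
$\E_\mu\big(G\,p_t(X_s,\cdot)\big)$ solves the moment equations. It equals
$\E_\mu\big(G\,\mathbf 1_{\{X_{s+t}\in\,\cdot\,\}}\big)$ at $t=0$, and therefore for
all $t$. This is the Markov property.\qed

\section{Ergodicity for the centered Fleming-Viot process}\label{sec:erg}

By Theorems~\ref{thm:ex} and~\ref{thm:un}, $p_t(\mu,\cdot)$ is the law of
$Z_t=c(Y_t)$ whenever $c(Y_0)=\mu$. We first show that this law converges, and then
identify the limit.

\subsection{Main result}

\begin{Thm}\label{thm:erg}
The centered Fleming-Viot process has exactly one invariant probability measure $\pi$
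on $\MM$, and
\[
\|p_t(\mu,\cdot)-\pi\|_{TV}\le3e^{-2\gamma t}
\qquad\text{for all }\mu\in\MM\text{ and }t\ge0 .
\]
\end{Thm}

\begin{proof}
Let $\mu,\mu'\in\MM$ and $s\ge0$. By Proposition~\ref{prop:cancel}, the family
$\sigma_t=p_t(\mu,\cdot)-p_{s+t}(\mu',\cdot)$ solves the moment equations. It has
$\sigma_0(\MM)=0$ and $\|\sigma_0\|_{TV}\le1$, so Proposition~\ref{prop:contraction}
gives
\[
\|p_t(\mu,\cdot)-p_{s+t}(\mu',\cdot)\|_{TV}\le3e^{-2\gamma t}.
\]
The case $\mu=\mu'$ shows that $p_t(\mu',\cdot)$ is Cauchy in total variation as
$t\to\infty$. Let $\pi$ be its limit, a probability measure on $\MM$. Letting
$s\to\infty$ gives the stated bound for every $\mu$. Letting $t\to\infty$ in
$p_{t+s}=p_tp_s$ gives $\pi=\pi p_s$. Finally, any invariant probability measure
$\pi'$ satisfies $\pi'=\pi'p_t\to\pi$.
\end{proof}

\begin{Rem}
The exponent $2\gamma$ is optimal. For $\kk=(k,-k)$, the function
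$\Pi_\kk(\mu)=|\widehat\mu(k)|^2$ takes values in $[0,1]$. Given $k\ne0$, let
$\mu=\frac12(\delta_a+\delta_{-a})$ with $\cos(k\cdot a)=0$, so that $\Pi_\kk(\mu)=0$.
Then \eqref{eq:voc} gives
\[
\pi(\Pi_\kk)-p_t(\mu,\Pi_\kk)
=\frac{2\gamma}{2\gamma+|k|^2}\,e^{-(2\gamma+|k|^2)t}.
\]
Letting $k\to0$ yields $\sup_\mu\|p_t(\mu,\cdot)-\pi\|_{TV}\ge e^{-2\gamma t}$.
\end{Rem}

\subsection{Characterisation of the invariant measure}

This subsection is not used elsewhere. Consider Kingman's coalescent \cite{K82}, the
exchangeable process of partitions of $\{1,2,\dots\}$ which starts from singletons and
in which each pair of blocks merges at rate $2\gamma$. Let $T_{j\ell}$ be the first
time at which $j$ and $\ell$ share a block. The height $T=\sup_{j,\ell}T_{j\ell}$ has
mean $\sum_{n\ge2}\lambda_n^{-1}=1/\gamma$.

Run a standard Brownian motion in $\R^d$ along the coalescent tree, starting from $0$
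at the root, and let $u_j$ be its value at leaf $j$. Given the tree, $(u_j)$ is a
centered Gaussian family with covariance matrices $(T-T_{j\ell})I$. This is the family
that \cite{CH} builds from the look-down construction of \cite{DK}. It is exchangeable,
so by de Finetti's theorem there is a random probability measure $\Xi$ given which the
$u_j$ are i.i.d.\ with law $\Xi$. We have $\E\,m_2(\Xi)=\E|u_1|^2=d/\gamma<\infty$.
The next statement corresponds to \cite[Theorem 4.13 and Corollary 4.14]{CH}.

\begin{Thm}
The centered empirical measure of $u_1,\dots,u_n$ converges a.s.\ to $c(\Xi)$, and
$c(\Xi)$ has law $\pi$. Moreover $\pi(m_2)=d/(2\gamma)$.
\end{Thm}

\begin{proof}
The convergence is the strong law of large numbers, applied conditionally on $\Xi$.
Let $\rho$ be the law of $c(\Xi)$, let $\kk\in(\R^d)^n$ be balanced, and let $\kappa_s$
be the coalescent at time $s$ restricted to $\{1,\dots,n\}$. Since $e_\kk$ is invariant
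under a common translation of its arguments,
\[
\rho(\Pi_\kk)=\E\,e_\kk(u_1,\dots,u_n)
=\E\exp\Big(-\frac12\int_0^\infty\sum_{B\in\kappa_s}
\Big|\sum_{j\in B}k_j\Big|^2\dd s\Big).
\]
Here we used that $T-T_{j\ell}$ is the time in $[0,T]$ during which $j$ and $\ell$
share a block, and that the integrand vanishes for $s>T$. For $n\ge2$, the first jump
of $\kappa$ occurs at rate $\lambda_n$ and merges a uniformly chosen pair. Conditioning
on it gives
\[
\rho(\Pi_\kk)=\frac{2\gamma}{\lambda_n+|\kk|^2/2}\sum_{j<\ell}\rho(\Pi_{\kk^{j\ell}}),
\]
that is, $\rho(Q_\kk)=0$. For $n=1$ we have $Q_\kk=0$. So the constant family $\rho$
solves the moment equations, and Proposition~\ref{prop:contraction} applied to
$p_t(\mu,\cdot)-\rho$ gives $\rho=\pi$. Finally,
$\pi(m_2)=\frac12\E|u_1-u_2|^2=d\,\E T_{12}=d/(2\gamma)$.
\end{proof}

\section{Proof of Theorem \ref{thm:ex}}\label{sec:pfex}

We check that $Z$ has its paths in $\widetilde\Omega$ and satisfies (L). In this
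section $N(g)$ is formed with $Z$ in place of $X$. It is enough to prove the martingale
property in the filtration of $Y$, because $N(g)$ is adapted to the smaller filtration
of $Z$.

\medskip\noindent
\textbf{Step 1. The second moment.} The functions $q_m=|x|^2/(1+|x|^2/m)$ belong to
$C_b^2$ and increase to $|x|^2$. Each is a concave function of $|x|^2$ with slope at
most $1$, so $\Delta q_m\le2d$. Hence, for fixed $T>0$, the process
$\pair{q_m}{Y_t}+(T-t)d$ is a nonnegative supermartingale on $[0,T]$, with initial value
at most $C_T=m_2(\nu)+Td$. The maximal inequality and monotone convergence give
\begin{equation}\label{eq:m2}
\sup_{t\le T}\E\,m_2(Y_t)\le C_T,\qquad
\P\Big(\sup_{t\le T}m_2(Y_t)>a\Big)\le \frac{C_T}a\quad(a>0).
\end{equation}
So, almost surely, $R_t=\pair x{Y_t}$ and $Z_t$ are defined for all $t$, and
$m_2(Z_t)\le m_2(Y_t)$ is locally bounded.

\medskip\noindent
\textbf{Step 2. The mean.} Let $h$ be a coordinate function on $\R^d$, and set
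$M_t(h)=\pair h{Y_t}-\pair h{Y_0}$. The functions $h_m=m\sin(h/m)\in C_b^2$ satisfy
\[
|h_m|\le|x|,\qquad|h_m-h|\le|x|^2/m,\qquad|\Delta h_m|\le1/m .
\]
By Step 1, $M(h_m)\to M(h)$ locally uniformly a.s., so $M(h)$ is continuous. By
\eqref{eq:FV}, \eqref{eq:m2} and dominated convergence,
\[
\E\,[M(h_m)-M(h_{m'})]_t
\le2\gamma\,\E\int_0^t\pair{(h_m-h_{m'})^2}{Y_s}\,\dd s\longrightarrow0
\qquad(m,m'\to\infty).
\]
Lemma~\ref{lem:closure} shows that $R$ is a continuous square integrable martingale,
and that \eqref{eq:FV} remains valid when one or both test functions are linear. As
translation acts continuously on $\MM_1$, the process $Z$ is continuous. Its paths
therefore lie in $\widetilde\Omega$.

\medskip\noindent
\textbf{Step 3. Trigonometric polynomials.} Since
$\Cov_{Y_t}\big(g(\cdot-R_t),h(\cdot-R_t)\big)=\Cov_{Z_t}(g,h)$, and covariances ignore
additive constants, Step 2 gives
\[
\dd[k\cdot R]_t=2\gamma\,(k\cdot S_{Z_t}k)\,\dd t,\qquad
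e^{-\ii k\cdot R_t}\,\dd[k\cdot R,M(e_k)]_t=2\gamma\,k\cdot v_{Z_t}(k)\,\dd t .
\]
It\^o's formula for the product $\widehat Z_t(k)=e^{-\ii k\cdot R_t}\pair{e_k}{Y_t}$
now reads
\begin{align*}
\dd\widehat Z_t(k)
&=e^{-\ii k\cdot R_t}\,\dd M_t(e_k)-\ii\,\widehat Z_t(k)\,k\cdot\dd R_t\\
&\quad-\Big(\tfrac12|k|^2\widehat Z_t(k)+\gamma\,(k\cdot S_{Z_t}k)\,\widehat Z_t(k)
+2\gamma\ii\,k\cdot v_{Z_t}(k)\Big)\dd t .
\end{align*}
By \eqref{eq:Ae}, the second line is $Ae_k(Z_t)\,\dd t$. Thus $N(e_k)$ is the local
martingale given by
\[
\dd N_t(e_k)=e^{-\ii k\cdot R_t}\,\dd M_t(e_k)-\pair{\nabla e_k}{Z_t}\cdot\dd R_t .
\]
By Step 2 and bilinearity, for $g=e_k$ and $h=e_{k'}$,
\begin{align*}
\dd[N(g),N(h)]_t
&=2\gamma\Cov_{Y_t}\big(g(\cdot-R_t)-\pair{\nabla g}{Z_t}\cdot x,\ 
  h(\cdot-R_t)-\pair{\nabla h}{Z_t}\cdot x\big)\,\dd t\\
&=2\gamma\,\Gamma(g,h)(Z_t)\,\dd t .
\end{align*}
It follows that, for every real trigonometric polynomial $g$, the process $N(g)$ is a
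continuous local martingale with the bracket required in (L). This bracket is
integrable by \eqref{eq:dom} and \eqref{eq:m2}, so $N(g)$ is a square integrable
martingale.

\medskip\noindent
\textbf{Step 4. General test functions.} Let $g\in C_b^2$, and take $g_m$ from
Lemma~\ref{lem:trig} with $r=2$. By dominated convergence we have, pointwise on $\MM$,
\[
\pair{g_m}\cdot\to\pair g\cdot,\quad Ag_m\to Ag,\quad
\Gamma(g_m,g_m)\to\Gamma(g,g),\quad\Gamma(g_m-g_{m'},g_m-g_{m'})\to0 .
\]
By \eqref{eq:dom}, all these functions are bounded by a fixed multiple of $1+m_2$.
Using \eqref{eq:m2}, we get $N_t(g_m)\to N_t(g)$ a.s.\ and
$\E\,[N(g_m)-N(g_{m'})]_t\to0$. By Lemma~\ref{lem:closure}, $N(g)$ is a square
integrable martingale with bracket
$\lim_m[N(g_m)]_t=2\gamma\int_0^t\Gamma(g,g)(Z_s)\,\dd s$. This is (L).\qed

\section{Proof of the results of Section \ref{sec:un}}\label{sec:pfun}

\subsection{Proof of Proposition \ref{prop:cancel}}

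Let $\kk\in(\R^d)^n$ and $K=k_1+\dots+k_n$. By (L), \eqref{eq:bracket} and It\^o's
product formula, $\Pi_\kk(X_t)-\int_0^tb(X_u)\,\dd u$ is a local martingale, where
\[
b(\mu)=\sum_jAe_{k_j}(\mu)\prod_{r\ne j}\widehat\mu(k_r)
+2\gamma\sum_{j<\ell}\Gamma(e_{k_j},e_{k_\ell})(\mu)\prod_{r\ne j,\ell}\widehat\mu(k_r).
\]
Insert \eqref{eq:Ae} and \eqref{eq:Ge}, and collect the terms containing $S_\mu$ and
those containing each $v_\mu(k_j)$. The result is
\[
b(\mu)=Q_\kk(\mu)-\gamma\,(K\cdot S_\mu K)\,\Pi_\kk(\mu)
-2\gamma\ii\sum_j\big(K\cdot v_\mu(k_j)\big)\prod_{r\ne j}\widehat\mu(k_r).
\]
If $\kk$ is balanced, then $K=0$ and $b=Q_\kk$. The local martingale is then bounded on
bounded time intervals, so it is a martingale. Multiplying its increment over
$[s,s+t]$ by $G$ and taking expectations gives \eqref{eq:mom}. Continuity in $t$
follows from that of $X$.\qed

\subsection{Proof of Lemma \ref{lem:sample}}

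For $x_1,\dots,x_n\in\R^d$ with average $\bar x$, set
\[
f_n(x_1,\dots,x_n)=\Psi\Big(\frac1n\sum_{j=1}^n\delta_{x_j-\bar x}\Big).
\]
If the $x_j$ are i.i.d.\ with law $\mu\in\MM$, then almost surely their empirical
measure tends weakly to $\mu$ and $\bar x\to0$. Hence $P_{f_n}(\mu)\to\Psi(\mu)$.

The function $f_n$ is continuous and bounded by $1$. By Lemma~\ref{lem:trig} with
$r=0$, it is the pointwise limit of real trigonometric polynomials $g_{n,m}$ bounded by
$1$. Put
\[
f_{n,m}(x_1,\dots,x_n)=g_{n,m}(x_1-\bar x,\dots,x_n-\bar x).
\]
This substitution replaces a frequency $(k_j)$ by the balanced frequency
$(k_j-\bar k)$, where $\bar k$ is the average of the $k_j$. So $f_{n,m}\in\TT_n$. The
same substitution leaves $f_n$ unchanged, so $f_{n,m}\to f_n$ pointwise, and
$P_{f_{n,m}}(\mu)\to P_{f_n}(\mu)$.\qed

\subsection{Proof of Proposition \ref{prop:contraction}}

Let $a=|\sigma_0|(\MM)$ and $w_n(t)=3\,\frac{n-1}{n+1}\,e^{-2\gamma t}$. For $n\ge2$ we
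have $w_n-w_{n-1}=\frac6{n(n+1)}e^{-2\gamma t}$, whence
$w_n'=\lambda_n(w_{n-1}-w_n)$. Since also $w_n(0)\ge1$,
\begin{equation}\label{eq:w}
e^{-\lambda_nt}+\lambda_n\int_0^te^{-\lambda_n(t-s)}w_{n-1}(s)\,\dd s\le w_n(t),
\qquad n\ge2 .
\end{equation}

\noindent
\textbf{Step 1. Finite samples.} We prove by induction on $n$ that
\begin{equation}\label{eq:ind}
|\sigma_t(P_f)|\le a\,w_n(t)\qquad\text{for all }f\in\TT_n\text{ and }t\ge0 .
\end{equation}
For $n=1$ the only balanced frequency is $0$. So $f$ is constant, and \eqref{eq:mom}
gives $\sigma_t(\MM)=\sigma_0(\MM)=0$.

Let $n\ge2$. Let $H_t$ be the semigroup of standard Brownian motion in $(\R^d)^n$, and
let $\Phi_{j\ell}f$ be the function of $n-1$ variables obtained from $f$ by setting
$x_\ell=x_j$. These operators preserve real functions, do not increase the supremum
norm, and satisfy
\[
H_te_\kk=e^{-|\kk|^2t/2}e_\kk,\qquad\Phi_{j\ell}\,e_\kk=e_{\kk^{j\ell}} .
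\]
Hence $H_t\TT_n\subset\TT_n$ and $\Phi_{j\ell}\TT_n\subset\TT_{n-1}$. Taking linear
combinations in \eqref{eq:voc} gives, for $f\in\TT_n$,
\[
\sigma_t(P_f)=e^{-\lambda_nt}\,\sigma_0(P_{H_tf})
+2\gamma\sum_{j<\ell}\int_0^te^{-\lambda_n(t-s)}\,
\sigma_s\big(P_{\Phi_{j\ell}H_{t-s}f}\big)\,\dd s .
\]
Here $|\sigma_0(P_{H_tf})|\le a$, and the induction hypothesis gives
$|\sigma_s(P_{\Phi_{j\ell}H_{t-s}f})|\le a\,w_{n-1}(s)$. As
$2\gamma\binom n2=\lambda_n$, inequality \eqref{eq:w} yields \eqref{eq:ind}.

\medskip\noindent
\textbf{Step 2. Conclusion.} We have $w_n(t)\le3e^{-2\gamma t}$ for every $n$. By
\eqref{eq:ind}, Lemma~\ref{lem:sample} and dominated convergence,
$|\sigma_t(\Psi)|\le3a\,e^{-2\gamma t}$ for every continuous $\Psi:\MM\to[-1,1]$. Since
$\MM$ is metrisable, the supremum of the left side over such $\Psi$ is
$|\sigma_t|(\MM)$. This proves the inequality. The last assertion follows by applying
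it to the difference of the two solutions.\qed

\appendix
\section{Two approximation lemmas}

\begin{Lem}\label{lem:trig}
Let $D\ge1$, $r\in\{0,2\}$ and $g\in C_b^r(\R^D)$. There is a sequence of real
trigonometric polynomials $g_m$, bounded in $C_b^r$, such that
$\|g_m\|_\infty\le\|g\|_\infty$ and $\partial^\alpha g_m\to\partial^\alpha g$ pointwise
for $|\alpha|\le r$.
\end{Lem}

\begin{proof}
Take a smooth $\chi:\R^D\to[0,1]$, supported in $(-1,1)^D$ and equal to $1$ near $0$.
Extend $\chi(\cdot/m)\,g$ periodically from $[-m,m]^D$. These extensions are bounded in
$C_b^r$, are at most $\|g\|_\infty$ in absolute value, and agree with $g$ on any given
ball for large $m$. The product Fej\'er kernels form a nonnegative approximate
identity, and convolution commutes with differentiation. So the Fej\'er means of the
$m$-th extension obey the same bounds and converge to it in $C_b^r$. Let $g_m$ be such
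a mean at distance at most $1/m$.
\end{proof}

\begin{Lem}\label{lem:closure}
Let $U^m$ be continuous square integrable martingales started from $0$, and let $U$ be
a continuous adapted process. Suppose that, for every $t$, $U^m_t\to U_t$ a.s.\ and
$\E\,[U^m-U^{m'}]_t\to0$ as $m,m'\to\infty$. Then $U$ is a square integrable
martingale. If $V^m$ and $V$ satisfy the same assumptions, then
$[U^m,V^m]_t\to[U,V]_t$ in $L^1$.
\end{Lem}

\begin{proof}
Since $\E|U^m_t-U^{m'}_t|^2=\E\,[U^m-U^{m'}]_t$, the convergence $U^m_t\to U_t$ holds in
$L^2$. Thus $U$ is a square integrable martingale and $\E\,[U^m-U]_t\to0$. The
Kunita-Watanabe inequality gives the convergence of the brackets.
\end{proof}

\end{document}
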